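\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\ot{\otimes}
\def\k{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Skew polynomial algebras and Hochschild homology]
{\bf Skew polynomial algebras and top Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artin-Schelter regular algebra and $\xi$ its Nakayama
automorphism. We give a short proof that $A[z;\xi]$ is Calabi-Yau, a theorem
due to He, Van Oystaeyen and Zhang when $A$ is Koszul. A single nonzero
Hochschild homology class of the right degree forces a regular algebra to be
Calabi-Yau, and Connes' operator supplies such a class for $A[z;\xi]$. The
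proof needs no Koszul or Noetherian hypothesis and works over any field.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\k$ be a field of any characteristic. For a graded module $M$, the shift
$M(j)$ is given by $M(j)_i=M_{i+j}$. If $\sigma$ is a graded automorphism of a
graded algebra $A$, then $A_\sigma$ denotes the bimodule $A$ with the action
$a\cdot x\cdot a'=ax\sigma(a')$. We put $A^e=A\ot A^{op}$. The groups
$\Ext^i_{A^e}(A,A\ot A)$ are formed with the outer bimodule structure of
$A\ot A$, and the inner structure makes them bimodules. Following \cite{Gin},
we say that $A$ is {\it Calabi-Yau} of dimension $d$ if

(i) $A$ is homologically smooth, that is, it has a finite resolution by
finitely generated graded projective bimodules;

(ii) $\Ext^i_{A^e}(A,A\ot A)$ vanishes for $i\neq d$, and for $i=d$ it is
isomorphic to a shift of the bimodule $A$.

A connected graded algebra $A$ is {\it Artin-Schelter regular} (AS-regular) of
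{\it type} $(d,l)$ if the minimal graded free resolution of the left module
$\k$ has length $d$ and finitely generated terms, $\Ext^i_A(\k,A)=0$ for
$i\ne d$, and $\Ext_A^d(\k,A)\cong\k(l)$. Then $d$ is the global dimension of
$A$. For a Koszul algebra the finite generation is clear, and $l=d$; in
general it follows from the other conditions \cite[Proposition 3.1]{SZ}. We
write
$$\Omega_A=\Ext^d_{A^e}(A,A\ot A).$$
The {\it Nakayama automorphism} of $A$ is the graded automorphism $\xi$ for
which $\Omega_A\cong A_\xi(l)$ as graded bimodules (cf.\
\cite[Lemma 1.2]{RRZ}). We use nothing about $\xi$ beyond this definition. The
skew polynomial algebra $A[z;\sigma]$ is obtained by adjoining to $A$ an
element $z$ of degree $1$ with $za=\sigma(a)z$ for $a\in A$.

Berger and Pichereau \cite{BP} constructed Calabi-Yau algebras of dimension 3
as skew polynomial algebras over AS-regular algebras of dimension 2. He, Van
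Oystaeyen and Zhang recognized the twisting automorphism as $\xi$, and proved
the following theorem for Koszul algebras in characteristic zero
\cite[Theorem 3.3]{HVZ}. Our purpose is to give a simpler proof of it (cf.\
Theorem \ref{main}).

\begin{thm}
If $A$ is AS-regular of global dimension $d$ and $\xi$ is its Nakayama
automorphism, then $B=A[z;\xi]$ is Calabi-Yau of dimension $d+1$.
\end{thm}

Several proofs are known. The one in \cite{HVZ} computes the Yoneda algebra of
$B$ and shows that it is graded symmetric. Reyes, Rogalski and Zhang
\cite[Corollary 0.6]{RRZ} reduce the statement to the identity
$\operatorname{hdet}\xi=1$ for the homological determinant; for Koszul
algebras this identity is proved in \cite[Theorem 0.4]{RRZ} and
\cite[Theorem 1.6]{MS}. Goodman and Kr\"ahmer \cite{GK} prove the theorem for
all twisted Calabi-Yau algebras, graded or not. They start from the description
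of $\Ext^{d+1}_{B^e}(B,B\ot B)$ obtained by Liu, Wang and Wu \cite{LWW}, and
determine the right action of $z$ on it by means of cap products and a
paracyclic homotopy. The theorem is also a case of Keller's theorem on
Calabi-Yau completions \cite[Theorem 4.8]{K1}, since $B$ is the tensor algebra
of $A_\xi(-1)$ over $A$.

The closest earlier argument is Keller's second proof \cite{K2}, from which we
take the idea of applying Connes' operator to a canonical class of $A$. Keller
shows that the resulting class is nondegenerate by building a bimodule
resolution of $B$, dualizing it, and identifying the induced map on each term.
Our point is that this step can be omitted for AS-regular algebras: for degree
reasons, the class is nondegenerate as soon as it is nonzero (Proposition
\ref{criterion}). That it is nonzero follows from a one-line formula for a left
inverse (Lemma \ref{connes}). Thus we never compute the bimodule structure of
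$\Omega_B$, nor the action of $\xi$ on any homology group. The argument does
use the connected grading, and it does not recover the nongraded results of
\cite{GK,K1}.

Sections \ref{sec1} and \ref{sec2} contain the whole proof, including proofs of
the two standard lemmas on AS-regular algebras that it needs. Section
\ref{sec3} writes out the class in the Koszul case.

\section{Top Hochschild homology}\label{sec1}

For a graded algebra $C$ and a graded bimodule $M$, let
$H_n(C,M)=\operatorname{Tor}^{C^e}_n(M,C)$ be the Hochschild homology, and let
$H_n(C,M)_j$ be its component of internal degree $j$. The following lemma is
well known. For (i) see \cite[Lemma 1.2]{RRZ}; part (ii) is the top degree of
Van den Bergh's duality \cite{VdB}.

\begin{lem}\label{top}
Let $C$ be AS-regular of type $(n,m)$.

{\rm(i)} $C$ is homologically smooth, $\Ext^i_{C^e}(C,C\ot C)=0$ for $i\neq n$,
and $\Omega_C\cong C(m)$ as graded \emph{left} $C$-modules.

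{\rm(ii)} For every graded bimodule $M$, the space $H_n(C,M)_j$ is isomorphic
to the space of degree-preserving bimodule maps $\Omega_C\to M(j)$.
\end{lem}

\begin{proof}
(i) Let $P\to C$ be the minimal graded free bimodule resolution. It splits as a
complex of right modules, so $P\ot_C\k$ is the minimal free resolution of $\k$.
Hence each $P_i$ is finitely generated, and $P_i=0$ for $i>n$. Put
$Q=\Hom_{C^e}(P,C\ot C)$. The complex
$$\k\ot_CQ\cong\Hom_{C^e}(P,C\ot\k)\cong\Hom_C(P\ot_C\k,C)$$
has cohomology $\k(m)$ in position $n$ and no other cohomology. Lift a
generator to an element $e\in Q^n$ of degree $-m$. Place $C(m)$ in position
$n$, and let $K$ be the cone of the map $C(m)\to Q$, $c\mapsto ce$. Then $K$ is
a bounded complex of graded free left modules, each bounded below, and
$\k\ot_CK$ is exact. If $H^i(K)$ were the last nonzero cohomology, we would
have $\k\ot_CH^i(K)\cong H^i(\k\ot_CK)=0$, against the graded Nakayama lemma.
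So $K$ is exact, which proves (i).

(ii) Since $P_i$ is finitely generated and free,
$M\ot_{C^e}P_i\cong\Hom_{C^e}(Q^i,M)$. As $P_{n+1}=0$ and $\Omega_C$ is the
cokernel of $Q^{n-1}\to Q^n$, we get an isomorphism of graded spaces
$$H_n(C,M)\cong\ker\big(\Hom_{C^e}(Q^n,M)\to\Hom_{C^e}(Q^{n-1},M)\big)
=\Hom_{C^e}(\Omega_C,M).\qedhere$$
\end{proof}

This gives a test for the Calabi-Yau property. For Koszul algebras it is a form
of the superpotential criterion of \cite[Theorem 6.2]{BSW} (see also
\cite[Theorem 1.3]{MS}).

\begin{prop}\label{criterion}
Let $C$ be AS-regular of type $(n,m)$. If $H_n(C,C)_m\neq0$, then $C$ is
Calabi-Yau of dimension $n$.
\end{prop}

\begin{proof}
By Lemma \ref{top}(ii) there is a nonzero degree-preserving bimodule map
$\Omega_C\to C(m)$. By Lemma \ref{top}(i), its source and target are free left
modules on one generator of degree $-m$. Since $C_0=\k$, the map sends the
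first generator to a nonzero scalar multiple of the second. Hence it is an
isomorphism. The remaining conditions are in Lemma \ref{top}(i).
\end{proof}

\section{Skew polynomial algebras}\label{sec2}

In this section $A$ is AS-regular of type $(d,l)$, $\sigma$ is any graded
automorphism of $A$, and $B=A[z;\sigma]=A\oplus Az\oplus Az^2\oplus\cdots$. We
begin with another standard fact.

\begin{lem}\label{regular}
$B$ is AS-regular of type $(d+1,l+1)$.
\end{lem}

\begin{proof}
As $B$ is a free right $A$-module, the left $B$-module $N=B\ot_A\k\cong\k[z]$
has a resolution of length $d$ by finitely generated graded free modules.
Right multiplication by $z$ gives an exact sequence
$0\to N(-1)\to N\to\k\to0$. Taking a mapping cone, we see that $\k$ has such a
resolution of length $d+1$ over $B$.

The free resolution $0\to Bz\to B\to A\to0$ shows that $\Ext^q_B(A,B)=0$ for
$q\neq1$, and that $\Ext^1_B(A,B)\cong z^{-1}B/B\cong A(1)$ as a left
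$A$-module. Change of rings along $B\to A$ therefore gives
$\Ext^{i+1}_B(\k,B)\cong\Ext^i_A(\k,A)(1)$ for all $i$.
\end{proof}

Recall that $H_*(C,M)$ is the homology of the normalized complex with terms
$M\ot(C/\k)^{\ot n}$ and differential
$$b(x_0,\dots,x_n)=\sum_{i=0}^{n-1}(-1)^i(x_0,\dots,x_ix_{i+1},\dots,x_n)
+(-1)^n(x_nx_0,x_1,\dots,x_{n-1}).$$
For $M=C$, {\it Connes' operator} is the signed sum of rotations
$$\Delta(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^{ni}
(1,x_i,\dots,x_n,x_0,\dots,x_{i-1}).$$
It preserves the internal degree and satisfies $b\Delta=-\Delta b$
\cite[Section 2.1]{Lo}. Indeed, in $b\Delta$ the first face of each rotation
cancels the last face of the next rotation, and the remaining faces are the
terms of $-\Delta b$.

The complex of the pair $(A,Az)$ is a subcomplex of that of $(B,B)$, so we may
apply $\Delta$ to it. The map $\rho$ in the next proof is a contraction with a
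derivation, and the identity $\rho\Delta=\mathrm{id}$ is an elementary case of
the Cartan homotopy formula (cf.\ \cite{Ri}).

\begin{lem}\label{connes}
For every $n\ge0$, the map $\Delta:H_n(A,Az)\to H_{n+1}(B,B)$ is injective.
\end{lem}

\begin{proof}
Let $p:B\to A$ and $D:B\to Az$ be the projections. Then $p$ is an algebra map,
$D(A)=0$, and $D(xy)=p(x)D(y)+D(x)p(y)$. Define a map from chains of $(B,B)$ to
chains of $(A,Az)$ by
$$\rho(x_0,x_1,x_2,\dots,x_r)=\big(p(x_0)D(x_1),\,p(x_2),\dots,p(x_r)\big).$$
For $r\geq2$ we have $\rho b=-b\rho$. Indeed, the first two terms of $\rho b$
combine into the first term of $-b\rho$, because
$$p(x_0x_1)D(x_2)-p(x_0)D(x_1x_2)=-p(x_0)D(x_1)p(x_2),$$
and the other terms agree one by one.

Let $\omega=(u,a_1,\dots,a_n)$ with $u\in Az$ and $a_i\in A$. Since $D(a_i)=0$,
the only term of $\Delta\omega$ not killed by $\rho$ is $(1,u,a_1,\dots,a_n)$.
Hence $\rho\Delta\omega=\omega$, and by linearity this holds for all chains
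$\omega$ of $(A,Az)$. So if $\Delta\omega=b\eta$, then
$\omega=\rho b\eta=-b\rho\eta$ is a boundary.
\end{proof}

The main theorem now follows.

\begin{thm}\label{main}
Let $A$ be AS-regular of type $(d,l)$, with Nakayama automorphism $\xi$. Then
$B=A[z;\xi]$ is Calabi-Yau of dimension $d+1$.
\end{thm}

\begin{proof}
The relation $za=\xi(a)z$ says that $Az\cong A_\xi(-1)$ as graded
$A$-bimodules. Hence $\Omega_A\cong(Az)(l+1)$, and Lemma \ref{top}(ii) gives
$H_d(A,Az)_{l+1}\neq0$. By Lemma \ref{connes}, $H_{d+1}(B,B)_{l+1}\neq0$. Since
$B$ is AS-regular of type $(d+1,l+1)$ by Lemma \ref{regular}, Proposition
\ref{criterion} shows that $B$ is Calabi-Yau of dimension $d+1$.
\end{proof}

\section{Superpotentials}\label{sec3}

We end by identifying the class used above when $A=T(V)/(R)$ is Koszul and
$d\geq2$. Here $l=d$, so the class in $H_d(A,Az)_{d+1}$ is represented by a
cycle $z\ot w$ with $0\neq w=\sum v_1\ot\cdots\ot v_d\in V^{\ot d}$. Sorting
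the equation $b(z\ot w)=0$ by the degrees of the tensor factors gives
$$w\in\bigcap_{i=0}^{d-2}V^{\ot i}\ot R\ot V^{\ot d-2-i},\qquad
w=(-1)^{d-1}\sum v_2\ot\cdots\ot v_d\ot\xi(v_1).$$
Thus $w$ is the twisted superpotential of $A$. Its interpretation as a twisted
Hochschild cycle is due to Dubois-Violette \cite[Theorem 10]{DV}. Applying the
second identity $i$ times to the rotation of $z\ot w$ in which $z$ is preceded
by $i$ factors, we obtain $\Delta(z\ot w)=1\ot\widehat w$, where
$$\widehat w=\sum_{i=0}^d(-1)^i\sum
\xi(v_1)\ot\cdots\ot\xi(v_i)\ot z\ot v_{i+1}\ot\cdots\ot v_d.$$
This is the superpotential constructed in \cite[Proposition 4.2]{HVZ}. For
$d=2$ it is the cyclic symmetrization of the potential $wz$ of \cite{BP}.

In the Koszul case, therefore, even the map $\rho$ can be dispensed with. The
cycle $1\ot\widehat w$ is nonzero, because its $d+1$ summands have $z$ in
different positions. It is not a boundary, because it has internal degree $d+1$
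and normalized $(d+2)$-chains begin in internal degree $d+2$.

\end{document}
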